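# Quasi-polynomial Counting Characterizes Parametric Presburger Arithmetic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bogart, Goodrick, and Woods proved that parametric Presburger families $S_t\subseteq\mathbb Z^d$ have eventually quasi-polynomial counting functions. We prove a converse. Let $S_t$ be any family of finite sets, or more generally of semilinear sets. Suppose that every family of finite sets of integers definable from $S_t$, using only addition and order, has eventually quasi-polynomial size. Then $S_t$ is a parametric Presburger family. So parametric Presburger arithmetic is the unique largest class of families of semilinear sets that is closed under first-order definitions and has quasi-polynomial counting. We also prove a converse to Woods's counting theorem for several parameters. Both results come from a dichotomy for arbitrary finite subsets of $\mathbb Z^d$: either their generating functions are rational with boundedly many terms, or they define sets whose sizes are unbounded but smaller than any prescribed power of the ambient scale.

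## 1 Introduction

We ask which families of sets owe their quasi-polynomial behavior to Presburger arithmetic. Throughout, $\mathbb N=\{0,1,2,\dots\}$ and $\|\cdot\|$ is the maximum norm. A subset of $\mathbb Z^d$ is *semilinear* if it is first-order definable in $(\mathbb Z,+,<)$. Equivalently, it is a finite union of *linear sets* $b+\mathbb Np_1+\cdots+\mathbb Np_r$ [10].

**Definition 1.1.** A function $\mathbb N^k\to\mathbb Z$ is a *piecewise quasi-polynomial* if $\mathbb N^k$ can be split into finitely many semilinear sets, on each of which the function agrees with a rational polynomial. For $k=1$ we call it an *eventual quasi-polynomial* (EQP): for large $t$, it is polynomial on each residue class modulo some period.

**Definition 1.2.** A family $S_t\subseteq\mathbb Z^d$, $t\in\mathbb N$, is *parametric Presburger* if a single first-order formula defines it from inequalities $a(t)\cdot x\le b(t)$, with $a\in\mathbb Z[t]^d$ and $b\in\mathbb Z[t]$. Quantifiers range over $\mathbb Z$ and are never applied to $t$.

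Motivated by results of Chen–Li–Sam [6], Calegari–Walker [4], and others, Woods [17] conjectured several properties of these families. We keep his name for the strongest one. A vector is *lexicographically positive* if it is nonzero and its first nonzero coordinate is positive.

**Property 4** (for $S_t\subseteq\mathbb N^d$). For large $t$ in each residue class modulo some period,
$$\sum_{x\in S_t}z^x=\frac{\sum_{j=1}^n\alpha_jz^{q_j(t)}}{(1-z^{w_1(t)})\cdots(1-z^{w_r(t)})},$$
where $\alpha_j\in\mathbb Q$, the integer vectors $q_j(t)$ and $w_i(t)$ have polynomial coordinates, and the $w_i(t)$ are lexicographically positive. The identity is read coefficientwise after clearing the denominator.

**Theorem 1.3** (Bogart–Goodrick–Woods [3]). *Let $S_t$ be a parametric Presburger family. If every $S_t$ is finite, then $|S_t|$ is an EQP. If $S_t\subseteq\mathbb N^d$, then Property 4 holds.*

**Theorem 1.4** (Woods [18]). *If $\{(x,\mathbf t):x\in S_{\mathbf t}\}\subseteq\mathbb Z^d\times\mathbb N^k$ is semilinear and every $S_{\mathbf t}$ is finite, then $|S_{\mathbf t}|$ is a piecewise quasi-polynomial.*

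The usefulness of these theorems comes from closure under definitions. They count not only $S_t$, but also its projections, its sumsets, its extreme points in a given direction, and so on. We isolate this feature.

**Definition 1.5.** Let $S_{\mathbf t}\subseteq\mathbb Z^d$, $\mathbf t\in\mathbb N^k$, be any family. A family $Y_{\mathbf t}\subseteq\mathbb Z^e$ is *$S$-definable* if one formula defines $Y_{\mathbf t}$ in $(\mathbb Z,0,1,+,<,S_{\mathbf t})$ for every $\mathbf t$. We call $S$ *robustly quasi-polynomial* if $|Y_{\mathbf t}|$ is a piecewise quasi-polynomial for every $S$-definable family of finite sets $Y_{\mathbf t}\subseteq\mathbb Z$.

The formulas here may mention neither $\mathbf t$ nor multiplication by $\mathbf t$, and only subsets of the line are counted.

### 1.1 Examples

**Example 1.6.** The family $S_t=\{0,1,4,\dots,t^2\}$ has size $t+1$, but it is not robustly quasi-polynomial. Its largest gap $2t-1$ is definable, and $S_t$ has $\lfloor\sqrt{2t-1}\rfloor+1$ elements no larger than that gap.

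**Example 1.7.** The family
$$S_t=\{0,t,2t,\dots,t^2\}\cup\{0,t+1,2(t+1),\dots,t(t+1)\}$$
is parametric Presburger, hence robustly quasi-polynomial. Its gaps take all the values $1,\dots,t$, so its sequence of gaps is far from periodic. Its structure shows in the generating function: $(1-z^t)(1-z^{t+1})\sum_{x\in S_t}z^x$ has at most twelve terms.

**Example 1.8.** A constant family $S_t=S$ is robustly quasi-polynomial for any set $S$, since all counts are constant. On the other hand, each member of a parametric Presburger family is semilinear. A converse to Theorem 1.3 must therefore assume that the individual sets are semilinear. This holds automatically for finite sets.

### 1.2 Statement of results

Our main theorem says that Example 1.8 is the only obstruction.

**Theorem 1.9.** *Let $S_t\subseteq\mathbb Z^d$, $t\in\mathbb N$, be any family of semilinear sets. The following are equivalent:*

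(a) *$S_t$ is a parametric Presburger family.*

(b) *$S_t$ is robustly quasi-polynomial.*

*If $S_t\subseteq\mathbb N^d$, they are also equivalent to:*

(c) *$S_t$ has Property 4.*

Theorem 1.3 gives (a)$\Rightarrow$(b) and (a)$\Rightarrow$(c). We prove the reverse implications. No bound on the number of linear pieces of $S_t$ is assumed, and multiplication by $t$ has to be recovered from the counting hypothesis. The following is immediate.

**Corollary 1.10.** *Let $\mathcal C$ be a class of families of semilinear sets that contains every $S$-definable family whenever it contains $S$. If all families of finite sets in $\mathcal C$ have EQP size, then every family in $\mathcal C$ is parametric Presburger.*

In particular, no new family of finite sets can be added to parametric Presburger arithmetic without destroying quasi-polynomial counting.

Theorem 1.4 also has a converse. The size bound below is necessary, since semilinear functions grow at most linearly.

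**Theorem 1.11.** *Let $S_{\mathbf t}\subseteq\mathbb Z^d$, $\mathbf t\in\mathbb N^k$, satisfy $\|x\|\le C(1+\|\mathbf t\|)$ for all $x\in S_{\mathbf t}$. Then $\{(x,\mathbf t):x\in S_{\mathbf t}\}$ is semilinear if and only if $S$ is robustly quasi-polynomial.*

Behind both theorems is a statement in which quasi-polynomials do not appear.

**Definition 1.12.** The *complexity* $\kappa(X)$ of a finite set $X\subseteq\mathbb Z^d$ is the least $N$ for which there are $r\le N$ nonzero vectors $w_i\in\mathbb Z^d$ such that $\prod_{i=1}^r(1-z^{w_i})\sum_{x\in X}z^x$ has at most $N$ terms. The *scale* of $X$ is the least integer $T\ge2$ with $X\subseteq[-T,T]^d$.

**Theorem 1.13.** *Let $X_n\subseteq\mathbb Z^d$ be any sequence of finite sets, with scales $T_n$. At least one of the following holds.*

(i) *The complexities $\kappa(X_n)$ are bounded.*

(ii) *For every $\varepsilon>0$ there is an $X$-definable family of finite sets $Y_n\subseteq\mathbb Z$ such that, along some subsequence, $|Y_n|\to\infty$ and $|Y_n|\le T_n^\varepsilon$.*

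When quasi-polynomial behavior fails, it fails badly.

**Corollary 1.14.** *Let $S_t\subseteq\mathbb Z^d$ be finite sets of polynomially bounded scale. If $S_t$ is not parametric Presburger, then for some $S$-definable family $Y_t\subseteq\mathbb Z$ the series $\sum_t|Y_t|z^t$ has the unit circle as a natural boundary.*

### 1.3 Earlier work

The work following [3] starts from a given formula. It includes quantifier elimination for one parameter [12] and hardness of counting for two [2]. We know of no earlier converse to Theorem 1.3 or Theorem 1.4.

The closest results concern a single infinite set. Woods [18] showed that a subset of $\mathbb N^d$ is semilinear exactly when its generating function is rational. The equivalence of (a) and (c) is the parametric form of this. Michaux and Villemaire [14] showed that a non-semilinear set defines a non-semilinear subset of $\mathbb N$, and Milchior [15] made the defining formula uniform. Those theorems say nothing about finite sets, and Theorem 1.13 can be read as a quantitative analogue for them. Counting hypotheses on classes of finite structures are studied in [1, 9].

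We borrow three ideas. Iterated sets of gaps were used by Dolich and Goodrick [7], under hypotheses on burden instead of size. Local periods come from Muchnik's criterion [16]. Annihilation by products of difference operators is central to the work of Kari and Szabados [11].

## 2 Outline of Proof

The main task is Theorem 1.13. We take an ultraproduct of the $X_n$, with infinite scale $T$. If (ii) fails, every infinite definable set has at least $T^\varepsilon$ elements. Hence *any definable set that we can show to be small is finite*. We use this principle repeatedly.

**Step 1:** Replacing a set by its set of gaps, and iterating, soon gives a small set. The last infinite set in this chain is a word over a finite alphabet of gaps, and we show that this word has a long periodic stretch. In Example 1.7 the chain is $S_t$, $\{1,\dots,t\}$, $\{1\}$. This step produces one infinite definable arithmetic progression.

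**Step 2:** We assume temporarily that *every* infinite definable set contains such a progression. The common differences then fall into finitely many groups, each of finite rank. In Example 1.7 they include $1$, $t$ and $t+1$.

**Step 3:** Under the same assumption, each group provides coordinates in which we can speak of local periods. Finitely many local periods suffice, and the product of the corresponding difference operators kills all but finitely many points.

**Step 4:** We verify the assumption for sets lying inside a progression of nearly minimal length. By Step 3, such a progression carries only ordinary Presburger arithmetic.

**Step 5:** It follows that any definable function on this progression is affine somewhere. Otherwise it would be strictly convex or concave somewhere and would define a square root, as in Example 1.6. This proves the assumption in general, and Step 3 then applies to every definable set.

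Section 3 sets up the framework, and Section 4 carries out these steps. Section 5 returns to families and generating functions, and treats infinite sets.

## 3 Difference operators and definable sets

### 3.1 Difference operators

For $g:\mathbb Z^d\to\mathbb Z$, put $\Delta_wg(x)=g(x)-g(x-w)$. This multiplies the generating function of $g$ by $1-z^w$. The operators commute. Since $\Delta_{-w}g$ is a translate of $-\Delta_wg$, we may always take $w$ lexicographically positive. We write $1_X$ for the indicator function of $X$.

**Lemma 3.1.** *Fix $d$ and $r$. There is a first-order formula that defines $X$ from the level sets of $\Delta_{w_1}\cdots\Delta_{w_r}1_X$, using $+$, $<$, and multiplication by the coordinates of the $w_i$. It is valid whenever the $w_i$ are lexicographically positive and $X$ lies in a translate of $\mathbb N^d$.*

*Proof.* All intermediate functions take values in $[-B,B]$, where $B=2^r$, and are supported in translates of $\mathbb N^d$. It suffices to recover the level sets of one such function $g$ from those of $\Delta_wg$.

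Consider the automaton with states $-B,\dots,B$ and a sink. On reading an integer $a\in[-2B,2B]$ it adds $a$ to its state, and it moves to the sink if the result is out of range. If a power of a word fixes a state other than the sink, then the word has sum zero and fixes that state itself. So the automaton is counter-free. By the theorem of McNaughton and Papert [13], the set of words leading from $0$ to a given state $j$ is first-order definable in the order of the positions.

Now $g(x-nw)=0$ for large $n$. Thus $g(x)=j$ if and only if there is $n_0\ge0$ such that $\Delta_wg(x-nw)=0$ for all $n>n_0$ and the word
$$\Delta_wg(x-n_0w),\ \dots,\ \Delta_wg(x-w),\ \Delta_wg(x)$$
leads from $0$ to $j$. This is a formula of the required kind. ∎

### 3.2 Structures

Fix a nonprincipal ultrafilter on $\mathbb N$, and let $\mathbb Z^*$ be the ultrapower of $\mathbb Z$. Elements of $\mathbb Z$ are *standard*, and $C$ always denotes a standard constant. An *internal* set is an ultraproduct of sets. A bounded internal set $Y$ has a size $|Y|\in\mathbb Z^*$, which is standard exactly when $Y$ is finite. Counting arguments apply to internal sets by Łoś's theorem.

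**Definition 3.2.** Let $T\in\mathbb Z^*$ be positive and nonstandard. A *structure of scale $T$* is a class $\mathcal D$ of internal sets, each contained in some box $[-CT,CT]^e$, with the following closure property. It contains every set defined by a first-order formula in $0,1,+,<$ and members of $\mathcal D$ in which each variable ranges over an interval $[-CT,CT]$.

Members of $\mathcal D$ are called *definable*. A point is definable if its singleton is, and a function if its graph is. We do **not** allow arbitrary parameters. We use three facts without comment.

- The lexicographically least element of a nonempty definable set is definable. Hence definable maps have definable sections, and extremal objects, such as the first longest interval with a definable property, are definable.
- Every element of a finite definable set is definable.
- An infinite definable set has an infinite coordinate projection.

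**Definition 3.3.** The structure $\mathcal D$ *has no small sets* if there is a standard $\varepsilon>0$ such that every infinite definable subset of $\mathbb Z^*$ has at least $T^\varepsilon$ elements.

A *progression* is a definable set $\{y+nw:0\le n\le\ell\}$ with $w\ne0$ and $\ell$ nonstandard. The vector $w$, which is definable, is its *step*. We say that $\mathcal D$ *has progressions* if every infinite definable set contains a progression.

An infinite definable set $Y$ is *thin* if each of its infinite definable subsets has at least $|Y|^{0.99}$ elements.

Thinness passes to infinite definable subsets and is preserved by definable bijections.

If $\mathcal D$ has no small sets, then every infinite definable $Y$ has a thin subset. Indeed, let $\alpha\ge\varepsilon$ be the infimum of the standard parts of $\log|Y'|/\log T$ over the infinite definable $Y'\subseteq Y$. Any $Y'$ for which this standard part is less than $\alpha/0.99$ is thin.

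**Theorem 3.4.** *Suppose that $\mathcal D$ has no small sets. For every definable $Y$ there are finitely many steps of progressions $w_1,\dots,w_r$ such that $\Delta_{w_1}\cdots\Delta_{w_r}1_Y$ has finite support.*

## 4 Finding the progressions

This section proves Theorem 3.4.

### 4.1 Step 1

For a definable $Y\subseteq\mathbb Z^*$, let $\Gamma(Y)$ be the set of *gaps* of $Y$, that is, of differences between consecutive elements. Write $\Gamma^j$ for the $j$-th iterate.

**Lemma 4.1.** *If $\mathcal D$ has no small sets, then $\Gamma^j(Y)$ is finite for $j>1/\varepsilon$.*

*Proof.* Let $D$ be the diameter of $Y$, and let $N_j(g)$ count the elements of $\Gamma^j(Y)$ that are at least $g$. We claim that $N_j(g)\le j(D/g)^{1/j}$ for all real $g>0$. This is clear for $j=1$.

Consider the gaps of $\Gamma^j(Y)$ of length at least $g$. At most $N_j(h)$ of them have upper endpoint at least $h$, and at most $h/g$ have upper endpoint below $h$. Taking $h=g(D/g)^{1/(j+1)}$ proves the claim for $j+1$.

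Hence $|\Gamma^j(Y)|\le j(CT)^{1/j}<T^\varepsilon$ when $j>1/\varepsilon$. ∎

**Lemma 4.2.** *Let $W\subseteq\mathbb Z^*$ be thin, with $\Gamma(W)$ finite. Then $W$ contains a progression whose consecutive terms are exactly $m$ places apart in $W$, for some standard $m$.*

*Proof.* A *block* is the intersection of $W$ with an interval. Replace $W$ by an infinite definable block whose largest gap $g$ is as small as possible.

Let $g'<g$ be a gap. A widest block with all gaps at most $g'$ can be chosen definably, so it is finite, say with $n$ points. Every block with gaps at most $g'$ therefore has diameter at most $ng'$, and has at most $n$ gaps equal to $g'$. By induction on $g'$, these blocks have boundedly many points. So there is a standard $N$ such that each interval $[a,a+g)$ contains at most $N$ points of $W$.

Translate so that $\min W=0$, and put $L=|W|$. Thus $W\subseteq[0,Lg]$. Call a number *short* if it is at most a standard multiple of $g$. Say that $(x,p)$ *repeats for length $c$* if $x\in W$, $p>0$, $x+p+c\le\max W$, and
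$$y\in W\iff y+p\in W\qquad\text{for all }y\in[x,x+c].$$
For $c\in W$, let $h(c)$ be the least $p$ such that some $(x,p)$ repeats for length $c$. Let $H(c)$ be the largest element of $W$ not exceeding $h(c)$. Both functions are definable and nondecreasing on an initial segment of $W$. If $c$ is short, the sets $(W-x)\cap[0,c]$ take finitely many values, so by pigeonhole $h(c)$ is defined and short.

*Claim: $H$ takes finitely many values.* Suppose not. By thinness it takes $J\ge L^{0.99}$ values $b_1<\cdots<b_J$. Let $c_j$ be the largest argument with $H(c_j)=b_j$, let $p_j=h(c_j)$, and choose $x_j$ so that $(x_j,p_j)$ repeats for length $c_j$. The $c_j$ and the $p_j$ are strictly increasing. Since the $b_j$ and $c_j$ lie in $W$,
$$p_i\ge b_i\ge(i/N-1)g,\qquad c_j-c_i\ge\big((j-i)/N-1\big)g\quad(i<j).\tag{1}$$

Put $s=L^{0.6}$. The square $[0,Lg]^2$ is covered by $O(L^{0.8})$ squares of side $sg$. So there are indices $J/2\le j<k$ with $|x_j-x_k|\le sg$ and $0<q:=p_k-p_j\le sg$. For $y\in[x_j+sg,\ x_j+c_j-sg]$ we have
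$$y+p_j\in W\iff y\in W\iff y+p_j+q\in W.$$
Hence $(x,q)$ repeats for length $c_j-3sg$, for a suitable $x\in W$. Take $i=\lfloor J/4\rfloor$. By (1), $c_i\le c_j-3sg$, and so $p_i\le q\le sg$. This contradicts (1) and proves the claim.

Let $b$ be the largest short value of $H$, and let $c$ be the largest argument with $H(c)=b$. Then $c$ is not short, since otherwise its successor in $W$ would give a larger short value. So for some definable $x$ and some short $p$, the pair $(x,p)$ repeats for a length that is not short.

Keep this $x$ and take the least such $p$. It is definable, being one of finitely many elements of $W-x$ below a short definable bound. Now let $c$ be the greatest length for which $(x,p)$ repeats. We claim that
$$\{y\in[x,x+c]:(W-y)\cap[0,p)=(W-x)\cap[0,p)\}=\{x+np:0\le np\le c\}.$$
On $[x,x+c+p]$ the set $W$ agrees with a $p$-periodic set. An element $y=x+np+p'$ of the left side with $0<p'<p$ would make that periodic set $p'$-periodic, contrary to the choice of $p$. This proves the equality.

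The right side is therefore definable. It is the required progression, with $m=|W\cap[x,x+p)|$. ∎

### 4.2 Step 2

*In Steps 2 and 3 we assume that $\mathcal D$ has no small sets and has progressions.*

Call a progression with step $w$ *simple* if every progression contained in it has as its step a standard multiple of $w$.

**Lemma 4.3.** *Every progression has an initial segment that is a simple progression.*

*Proof.* Let the progression be $\{y+nw:0\le n\le\ell\}$. Let $E$ be the set of nonstandard $\ell'\in[0,\ell]$ for which $\ell'w$ is definable. Let $\alpha$ be the infimum of the standard parts of $\log\ell'/\log T$ over $E$, and choose $\ell'\in E$ for which this standard part is below $\alpha+\varepsilon/2$.

Suppose that the initial segment of length $\ell'$ contains a progression with step $jw$, where $j$ is nonstandard. Then $|j|\in E$, so this progression has at most $\ell'/|j|+1<T^\varepsilon$ terms. That is impossible. ∎

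Call nonzero $v,v'\in\mathbb Z^*$ *linked* if $(v,v')$ is the step of a progression. This means that the map $nv\mapsto nv'$ is definable for $0\le n\le\ell$, for some nonstandard $\ell$. Composing and subtracting such maps shows that linking is an equivalence relation on the steps in $\mathbb Z^*$, and that each class together with $0$ is a group. We call the classes *types*.

The nonzero coordinates of the step of a progression in $(\mathbb Z^*)^e$ are linked to one another, so each progression has a type. We note:

$$\text{If a finite union of definable sets contains a progression of type }c\text{, then so does one of the sets.}\tag{2}$$

Indeed, one of the sets meets a simple initial segment in an infinite set. That set contains a progression, which has type $c$ by simplicity.

**Lemma 4.4.** *There are finitely many types, and each has finite rank over $\mathbb Q$.*

*Proof.* Let $v_1,\dots,v_k$ have distinct types. Choose simple progressions $I_i=\{nv_i:|n|\le\ell_i\}$, and let
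$$R=\{y\in I_1\times\cdots\times I_k:\ y_1+\cdots+y_k=0\}.$$
Suppose that $R$ contains a progression with step $w$. Each $w_i$ is a standard multiple of $v_i$, and the nonzero $w_i$ are linked. So exactly one $w_i$ is nonzero, contradicting $\sum w_i=0$.

Thus $R$ is finite. The sum map on $\prod_i\{nv_i:0\le n\le\ell_i\}$ has fibers of size at most $|R|$, so $T^{k\varepsilon}\le CT$. Hence $k\le1/\varepsilon$.

Next let $v_1,\dots,v_k$ be linked and linearly independent over $\mathbb Q$. Code an integer $n$ by $nv_1$. For some nonstandard $\ell_0$, the map $(n_1,\dots,n_k)\mapsto\sum n_iv_i$ is then definable on $[-\ell_0,\ell_0]^k$. The least norm of a nonzero vector in its kernel, if there is one, is definable and nonstandard. So the map is injective on an infinite definable cube. Again $T^{k\varepsilon}\le CT$, and $k\le1/\varepsilon$. ∎

### 4.3 Step 3

Fix a type $c$, a maximal linearly independent subset $v_1,\dots,v_k$ of it, and a dimension $e$. Put $m=ke$. As above, code $n$ by $nv_1$. Choose a definable nonstandard $\ell$ such that $\{nv_1:|n|\le10\ell\}$ is a simple progression on which all the maps $nv_1\mapsto nv_i$ are definable.

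For $u\in[-10\ell,10\ell]^m$, let $\bar u\in(\mathbb Z^*)^e$ be obtained by splitting $u$ into $e$ groups of $k$ coordinates and applying $(n_i)\mapsto\sum n_iv_i$ to each group. The map $u\mapsto\bar u$ is definable and additive. If $u\ne0$ is standard, then $\bar u$ is a step of type $c$. Conversely, every step of type $c$ has a nonzero standard multiple of this form.

**Lemma 4.5.** *Let $Z\subseteq[-\ell,\ell]^j\times(\mathbb Z^*)^e$ be definable, and suppose that its first coordinate takes infinitely many values. Then $Z$ contains a progression with step $(a,\bar p)$, where $a\in\mathbb Z^j$ and $p\in\mathbb Z^m$ are standard and $a_1\ne0$.*

*Proof.* Take a progression inside a definable section of the first coordinate. By simplicity, the first $j$ coordinates of its step are standard, and the first of them is nonzero. So the progression has type $c$. Replace its step by a suitable standard multiple. ∎

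Fix a definable $Y\subseteq(\mathbb Z^*)^e$. For $0<\|u\|\le\ell$ and $0\le\rho\le\ell$, call $u$ a *period at $(y,\rho)$* if
$$1_Y(y+\bar x)=1_Y(y+\bar x+\bar u)\qquad\text{whenever }\|x\|\le\rho.$$
Call $u$ a *local period at $y$* if $u$ is standard and is a period at $(y,\rho)$ for some nonstandard $\rho$.

Two nearby periods give a short one. Precisely, let $p,q,a$ be standard with $q\ne0$, and let $\rho$ be nonstandard. Put $\rho'=\rho-\|p\|-|a|$. Then:

$$\text{If }u\text{ is a period at }(y,\rho)\text{ and }u+q\text{ is a period at }(y+\bar p,\rho+a)\text{, then }q\text{ is a period at }(y+\bar u,\rho').\tag{3}$$

Indeed, for $\|x\|\le\rho'$, both $1_Y(y+\bar u+\bar x)$ and $1_Y(y+\bar u+\bar x+\bar q)$ equal $1_Y(y+\bar x)$.

Let $Y^+=\{y+\bar u:y\in Y,\ \|u\|\le\ell\}$.

**Lemma 4.6.** *There is a standard $K$ such that every $y\in Y^+$ with a local period has one of norm at most $K$.*

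*Proof.* Let $R$ be the definable set of tuples $(\|u\|,u,\rho,y)$ such that:

- $y\in Y^+$ and $10\|u\|\le\rho\le\ell$;
- $u$ is a period at $(y,\rho)$;
- no vector of smaller norm is a period at $(y,\lfloor\rho/2\rfloor)$.

Suppose that $\|u\|$ takes infinitely many values on $R$. Lemma 4.5 gives a progression in $R$ along which $(u,\rho,y)$ moves by $(q,a,\bar p)$, with $q,a,p$ standard. We have $q\ne0$ because $\|u\|$ changes.

At a middle term, $\|u\|$ and $\rho$ are nonstandard. By (3), $q$ is a period at $(y+\bar u,\rho-C)$. Since $\|u\|\le\rho/10$, it is also a period at $(y,\lfloor\rho/2\rfloor)$. As $\|q\|<\|u\|$, this contradicts the definition of $R$.

So $\|u\|$ takes finitely many values on $R$. Let $K$ be a standard bound for the standard ones. A local period of least norm at $y$ occurs in a tuple of $R$, and hence has norm at most $K$. ∎

**Lemma 4.7.** *If a definable set $Z\subseteq(\mathbb Z^*)^e$ contains a progression of type $c$, then some point of $Z$ has a local period.*

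*Proof.* Let $d(\rho)$ be the least value of $\|u\|$ over all pairs $(u,z)$ such that $z\in Z$, $z+\bar u\in Z$, and $u$ is a period at $(z,\rho)$. This is a nondecreasing definable function on an initial segment of $[0,\ell]$.

The set $Z$ contains $z_0+n\bar u_0$ for all $n\in\mathbb N$, for some $z_0$ and some standard $u_0\ne0$. For standard $\rho$, two of these points give the same function $x\mapsto1_Y(z+\bar x)$ on $\|x\|\le\rho$. So $d(\rho)$ is defined and standard whenever $\rho$ is standard.

If $d$ takes finitely many values, its largest standard value is therefore attained at a nonstandard $\rho$, and we are done.

Otherwise, apply Lemma 4.5 to the set of tuples $(d(\rho),u,\rho,z)$ in which $(u,z)$ attains $d(\rho)$. We get a progression along which $(u,\rho,z)$ moves by $(q,a,\bar p)$. Both $q$ and $a$ are nonzero, because $d(\rho)=\|u\|$ changes. At a middle term $\rho$ is nonstandard, and (3) shows that $q$ is a local period at $z+\bar u\in Z$. ∎

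**Proposition 4.8.** *The conclusion of Theorem 3.4 holds for every structure that has no small sets and has progressions.*

*Proof.* With the notation above, let
$$D=\prod_{0<\|u\|\le K}\Delta_{\bar u},$$
and let $Z\subseteq Y^+$ be the support of $D1_Y$. If $Z$ contained a progression of type $c$, then Lemmas 4.7 and 4.6 would give $z\in Z$ with a local period $u$ of norm at most $K$. The function $\Delta_{\bar u}1_Y$ would vanish at $z+\bar x$ for every standard $x$, and so $D1_Y(z)=0$. Hence $Z$ contains no progression of type $c$.

Now let $g$ be a function with finitely many values whose nonzero level sets are definable. Take $K$ large enough for all these level sets. By (2), the support of $Dg$ contains no progression of type $c$. It also lies in finitely many definable translates of the support of $g$. By (2) again, any type absent from the support of $g$ remains absent.

Starting from $g=1_Y$, we can thus remove the finitely many types one after another. The final support contains no progression, so it is finite. ∎

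### 4.4 Step 4

We now drop the assumption that $\mathcal D$ has progressions. Let $P=\{nv:0\le n\le\ell\}\subseteq\mathbb Z^*$ be a thin progression. Let $\mathcal D_P$ consist of the internal sets $Y\subseteq[-C\ell,C\ell]^e$ for which $vY\in\mathcal D$. Since the sumsets of $P\cup-P$ are definable, $\mathcal D_P$ is a structure of scale $\ell$.

**Lemma 4.9.** *Every member of $\mathcal D_P$ is definable, with parameters, in $(\mathbb Z^*,+,<)$.*

*Proof.* We work in $\mathcal D_P$. An infinite definable subset of $\mathbb Z^*$ has infinite intersection with one of finitely many translates of $[0,\ell]$. So it has at least $\ell^{0.99}$ elements, and $\mathcal D_P$ has no small sets. This has three consequences.

- A positive nonstandard definable integer $n$ is at least $\ell^{0.99}$, since $[1,n]$ is definable.
- The step of every progression is standard. Otherwise the progression would have $O(\ell^{0.01})$ terms.
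- An infinite definable $W$ inside a translate of $[0,\ell]$ is thin, and $|\Gamma(W)|\le\sqrt{2\ell}$. So $\Gamma(W)$ is finite and Lemma 4.2 applies. In particular, every infinite definable subset of $\mathbb Z^*$ contains a progression.

*Claim: a definable function $f$ from a progression in $\mathbb Z^*$ to $\mathbb Z^*$ is affine on some subprogression.*

If the image of $f$ is finite, then $f$ is constant on an infinite definable set, hence on a progression. Otherwise we pass to a progression inside a section of $f$. We may therefore assume that $f$ is injective and, after renumbering, that its domain is $[0,n]$ with $n\le C\ell$.

Let $\rho(a)$ be the distance from $a$ to the nearest $b$ with $f(b)>f(a)$, and put $\rho(a)=n+1$ at the maximum of $f$. Any two points with $\rho>s$ are more than $s$ apart. Taking $s=\sqrt n$ shows that $\rho$ takes at most $2\sqrt n+2$ values, and hence finitely many. Let $K$ be a standard bound for the standard values. The other values are at least $\ell^{0.99}$, so they are taken at $O(\ell^{0.01})$ points, and hence at finitely many points.

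Choose an infinite definable interval with center $a$ on which $\rho\le K$. Call $b$ a *record* if $f(b)$ is the maximum of $f$ on the interval between $a$ and $b$. For every standard $j$, the maximum of $f$ on $[a-j,a+j]$ is attained at a record $b$. Moreover $|b-a|>j-K$, since $\rho(b)\le K$. So there are infinitely many records on one side of $a$. They form a definable set on which $f$ is strictly monotone.

Thus $f$ is strictly monotone on a subprogression. Shortening it, we may assume that its image $W$ lies in a translate of $[0,\ell]$. Lemma 4.2 gives a progression in $W$ whose terms are $m$ places apart. Its preimage is a subprogression on which $f$ is affine. This proves the claim.

Now let $Y$ be any infinite definable set. Choose a progression in a coordinate projection of $Y$ and a definable section over it. Applying the claim to each coordinate of the section in turn gives a progression in $Y$. So $\mathcal D_P$ has progressions, and Proposition 4.8 applies to it.

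The resulting vectors $w_i$ are standard, so multiplication by their coordinates is repeated addition. The resulting finite support can be named by parameters. Lemma 3.1 and Łoś's theorem complete the proof. ∎

### 4.5 Step 5

**Lemma 4.10.** *Suppose that $\mathcal D$ has no small sets. Every definable function from a thin progression $P\subseteq\mathbb Z^*$ to $\mathbb Z^*$ is affine on a subprogression.*

*Proof.* Translate $P$ to start at $0$, and identify it with $[0,\ell]$. Call the function $f$, and write $\delta_hf(a)=f(a+h)-f(a)$. The four sets
$$\{(a,h)\in[0,\ell]^2:\ a+3h\le\ell,\ \pm\delta_h^if(a)>0\},\qquad i=2,3,$$
belong to $\mathcal D_P$. By Lemma 4.9 and Presburger quantifier elimination, they are Boolean combinations of linear inequalities and congruences modulo a single standard $N$.

Put $h=N$. The inequalities change truth value at finitely many $a$. So on some infinite interval, the signs of $\delta_N^2f(a)$ and $\delta_N^3f(a)$ are constant as $a$ ranges over the multiples of $N$. A longest such interval is definable. Restrict $f$ to the multiples of $N$ in it, and renumber this thin progression as $[0,\ell]$.

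Now $F=\delta_1^2f$ is monotone and has constant sign. If $F=0$, we are done. Otherwise, replacing $f$ by $-f$ if necessary, we have $1\le F\le CT$.

The domain of $F$ splits into at most $\log_2(CT)+1$ intervals, on each of which $\max F\le2\min F$. Since $\ell+1\ge T^\varepsilon$, one of these is infinite. Let $[a,a+n]$ be the first longest interval on which $\max F\le2\min F$, and let $\mu$ be the minimum of $F$ there. For $h,k\ge1$ with $h+k\le n+2$, the definable quantity
$$B(h,k)=f(a+h+k)-f(a+h)-f(a+k)+f(a)=\sum_{0\le i<h}\ \sum_{0\le j<k}F(a+i+j)$$
lies between $hk\mu$ and $2hk\mu$. The definable set
$$\{k\in[1,n/2]:\ B(k,k)\le B(1,n)\}$$
therefore contains every positive $k\le\sqrt{n/2}$ and no $k>\sqrt{2n}$. It is an infinite subset of $[0,\ell]$ with at most $\sqrt{2\ell}$ elements, contradicting thinness. ∎

*Proof of Theorem 3.4.* By Proposition 4.8, it suffices to find a progression in each infinite definable set $Y$. Choose a thin subset $Y'$ of a coordinate projection of $Y$. By Lemma 4.1, there is $j\ge0$ such that $W=\Gamma^j(Y')$ is infinite and $\Gamma(W)$ is finite.

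Each set of gaps is a definable image of a subset of the preceding set. Composing sections gives definable injections $W\to Y'\to Y$. In particular, $W$ is thin. By Lemma 4.2 it contains a progression, which is also thin.

Apply Lemma 4.10 to each coordinate of the injection $W\to Y$ in turn. We obtain a subprogression on which the injection is affine. Its image is a progression in $Y$. ∎

## 5 Generating Functions

### 5.1 Finite sets

Let $X_n\subseteq\mathbb Z^d$ be finite sets whose scales $T_n$ tend to infinity, and let $T\in\mathbb Z^*$ be the class of $(T_n)$. The scale is $X$-definable. So the ultraproducts of $X$-definable families that lie in boxes $[-CT,CT]^e$ form a structure $\mathcal D(X)$ of scale $T$. It contains the ultraproduct of the $X_n$.

*Proof of Theorem 1.13.* Suppose that (i) fails and that (ii) fails for some $\varepsilon$. Pass to a subsequence on which $\kappa(X_n)\to\infty$. Then $T_n\to\infty$, because $\kappa(X_n)\le|X_n|$.

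An infinite definable subset of $\mathbb Z^*$ with fewer than $T^\varepsilon$ elements would give a family and a subsequence as in (ii). So $\mathcal D(X)$ has no small sets. By Theorem 3.4 and Łoś's theorem, $\kappa(X_n)$ is bounded on an infinite set of indices, a contradiction. ∎

We record three consequences of $S$ being robustly quasi-polynomial.

- Every $S$-definable family is again robustly quasi-polynomial.
- Every $S$-definable integer $a(\mathbf t)$ is a piecewise quasi-polynomial, since $a=|[1,a]|-|[1,-a]|$.
- The set of $\mathbf t$ for which a given sentence holds is semilinear. Its indicator is the size of a definable family, and a polynomial that is bounded on a linear set is constant there.

**Proposition 5.1.** *Let $S_{\mathbf t}\subseteq\mathbb Z^d$, $\mathbf t\in\mathbb N^k$, be a robustly quasi-polynomial family of finite sets. Then $\mathbb N^k$ splits into finitely many semilinear sets, on each of which*
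$$\Delta_{w_1(\mathbf t)}\cdots\Delta_{w_r(\mathbf t)}1_{S_{\mathbf t}}=\sum_{j=1}^n\alpha_j1_{\{q_j(\mathbf t)\}}.\tag{4}$$
*Here the $\alpha_j$ are constant integers, the $w_i$ and $q_j$ are polynomial, and the $w_i(\mathbf t)$ are lexicographically positive. If the scale of $S_{\mathbf t}$ is $O(1+\|\mathbf t\|)$, then the $w_i$ can be taken constant.*

*Proof.* Let $T_{\mathbf t}$ be the scale of $S_{\mathbf t}$. Call a tuple of at most $N$ lexicographically positive vectors *$N$-good for $\mathbf t$* if the vectors have norm at most $NT_{\mathbf t}$ and the left side of (4) is nonzero at no more than $N$ points. In the case of linear scale, require norm at most $N$ instead.

Let $B_N$ be the set of $\mathbf t$ with no $N$-good tuple. These sets are semilinear and decreasing. Their intersection is empty, because the empty tuple is $N$-good once $N\ge|S_{\mathbf t}|$. We claim that some $B_N$ is empty.

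Suppose not. Then every $B_N$ is infinite. The largest dimension of the affine hull of a linear subset of $B_N$ is eventually a constant $j\ge1$. From then on, all $B_N$ lie in one fixed finite union of affine subspaces of dimension at most $j$. A linear set is Zariski dense in its affine hull. So one $j$-dimensional subspace $A$ is the hull of a linear subset of $B_N$ for infinitely many $N$, and hence for all $N$.

List as $f_1,f_2,\dots$ the rational polynomials that are not constant on $A$. In a linear subset of $B_N$ with hull $A$, choose a ray on which none of $f_1,\dots,f_N$ is constant. Far out on this ray we find $\mathbf t_N\in B_N\cap A$ with
$$\|\mathbf t_N\|\ge N,\qquad|f_i(\mathbf t_N)|\ge\|\mathbf t_N\|^{2/3}\quad(i\le N).$$

Put $X_N=S_{\mathbf t_N}$. The scales of these sets tend to infinity, since $|X_N|>N$. Let $\mathbf t^*$ be the class of $(\mathbf t_N)$. In $\mathcal D(X)$, the size of each definable subset of $\mathbb Z^*$ is the value at $\mathbf t^*$ of a rational polynomial. It is therefore either standard or at least $\|\mathbf t^*\|^{2/3}$. Also $T\le\|\mathbf t^*\|^C$. So $\mathcal D(X)$ has no small sets, and Theorem 3.4 supplies vectors $w_i$ of norm at most $CT$.

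In the case of linear scale, these vectors are standard. Indeed, $w_i$ is the step of a progression with at least $\|\mathbf t^*\|^{2/3}$ terms inside a box of side $O(\|\mathbf t^*\|)$. So $\|w_i\|=O(\|\mathbf t^*\|^{1/3})$, and $\|w_i\|$ is the size of the definable set $[1,\|w_i\|]$.

In either case, Łoś's theorem gives a standard $M$ such that $\mathbf t_N\notin B_M$ for infinitely many $N$. This contradicts $\mathbf t_N\in B_N\subseteq B_M$ for $N\ge M$, and proves the claim.

Fix $N$ with $B_N=\emptyset$. For each $\mathbf t$, take the lexicographically first of the shortest $N$-good tuples, and list the resulting support in lexicographic order. The numbers $r$ and $n$ and the coefficients $\alpha_j$ have finitely many possible values, each specified by a sentence. The coordinates of the $w_i$ and $q_j$ are $S$-definable integers. The consequences recorded above now give (4). ∎

*Proof of Theorem 1.11.* Suppose that $\{(x,\mathbf t):x\in S_{\mathbf t}\}$ is semilinear. Then so is the corresponding set for every $S$-definable family, and Theorem 1.4 applies.

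Conversely, take (4) with constant $w_i$. The $q_j(\mathbf t)$ lie within bounded distance of $S_{\mathbf t}$, so they grow at most linearly. A polynomial of at most linear growth on a linear set is affine there. Hence the graphs of the $q_j$ are semilinear. Lemma 3.1 now defines $S_{\mathbf t}$ by a Presburger formula in $(x,\mathbf t)$. ∎

*Proof of Corollary 1.14.* The proof of Proposition 5.1 uses the counting hypothesis only for definable subsets of intervals $[-CT_t,CT_t]$. The sizes of these sets are polynomially bounded integers.

By the Pólya–Carlson theorem [5], an integer power series converging in the unit disk either has the unit circle as a natural boundary or has the form $p(z)/(1-z^m)^n$ with $p$ a polynomial. In the second case its coefficients form an EQP. So if no natural boundary occurs, then (4) holds, and Lemma 3.1 shows that $S_t$ is parametric Presburger. ∎

### 5.2 Infinite sets

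We return to one parameter. Say that $Y\subseteq\mathbb Z^d$ has *bounded $j$-fibers* if there is a bound on the number of its points that share the same first $j$ coordinates. Every set has bounded $d$-fibers, and having bounded $0$-fibers means being finite. For a family, the bound may depend on $t$.

**Lemma 5.2.** *Let $Y_t$ be a robustly quasi-polynomial family of semilinear sets with bounded $j$-fibers, where $j\ge1$. Then there are finitely many $Y$-definable lexicographically positive vectors $w_1(t),\dots,w_s(t)$ such that, for every $t$, the support of $\Delta_{w_1(t)}\cdots\Delta_{w_s(t)}1_{Y_t}$ has bounded $(j-1)$-fibers.*

*Proof.* Let $H=\{x\in\mathbb Z^d:x_1=\cdots=x_{j-1}=0\}$. First fix $t$ and write $Y=Y_t$. For nonzero $w,w'\in H$, write $w\sim w'$ if for every $\rho$ there is $y\in Y$ such that
$$1_Y(y+x)=1_Y(y+x+w)=1_Y(y+x+w')\qquad\text{for all }x\in H\text{ with }\|x\|\le\rho.$$
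This relation is first-order. Call $w$ *persistent* if $w\sim w$.

If $w\sim w'$, then $Y$ contains arbitrarily long arithmetic progressions with any given difference in $\mathbb Zw+\mathbb Zw'$. Since the $j$-fibers are bounded, the $j$-th coordinate is injective on this group. So $w$ and $w'$ are parallel. Also, a persistent $w$ satisfies $w\sim nw$ for all integers $n\ne0$. Thus two persistent vectors $w,w'$ are parallel exactly when $w\sim w''\sim w'$ for some $w''$, which is again a first-order condition.

*The persistent directions.* By [8], $Y$ is a finite disjoint union of linear sets, each with linearly independent generators. Let $\Lambda$ be the group spanned by the generators of one such piece. The piece contains arbitrarily long progressions with any given difference in $\Lambda$. Hence $\Lambda\cap H$ is either $0$ or $\mathbb Zq$ for some $q\neq 0$.

By convexity, the piece meets each coset of $H$ in at most one point in the first case. In the second case it meets the coset in a possibly empty *run* of consecutive terms of a progression with difference $q$. We regard single points as runs too. Let $Q$ be the finite set of vectors $q$ that arise.

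We claim that the persistent vectors span the same lines as the elements of $Q$. If $w$ is persistent, a long progression with difference $w$ has two points in one piece, so $w$ is parallel to an element of $Q$.

Conversely, let $q\in Q$, and let $w$ be a lexicographically positive common multiple of the elements of $Q$ parallel to $q$. Given $\rho$, take a coset of $H$ containing a very long run with difference $q$. That coset contains boundedly many runs. So some point $y$ of the long run is farther than $\rho+\|w\|$ from the ends of all the runs, and from all runs not parallel to $q$. This $y$ witnesses the displayed condition for $w'=w$, so $w$ is persistent. This proves the claim.

In particular, a semilinear set with bounded $j$-fibers has bounded $(j-1)$-fibers exactly when it has no persistent vector. Moreover, for $w$ as above, $\Delta_w$ sends the indicator of any run parallel to $w$ to a function supported on boundedly many points. So one operator for each persistent line suffices to make the $(j-1)$-fibers bounded.

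*The number of directions is bounded in $t$.* Let $V_t$ contain the first persistent vector on each persistent line, ordering vectors by norm and then lexicographically. This is a $Y$-definable family of finite sets.

For each $i\le d$, let $m_i(t)$ be the least positive integer such that every $w\in V_t$ with nonzero $i$-th coordinate satisfies $w\sim w'$ for some $w'$ whose $i$-th coordinate is $m_i(t)$. It exists because $w\sim nw$ for all $n\ne0$. It is definable, so it is polynomially bounded.

The $i$-th coordinate of a primitive vector on a persistent line is either zero or a divisor of $m_i(t)$. Writing $\tau$ for the divisor function, the bound $\tau(m)=m^{o(1)}$ gives
$$|V_t|\le\prod_{i=1}^d\big(2\tau(m_i(t))+1\big)=o(t).$$
The coordinate projections of $V_t$ have EQP sizes, and an EQP that is $o(t)$ is bounded. So $|V_t|\le s$ for some constant $s$.

For each $t$, there is consequently an $s$-tuple of lexicographically positive vectors in $H$ for which the support of $\Delta_{w_1}\cdots\Delta_{w_s}1_{Y_t}$ has no persistent vector. (Superfluous operators do no harm.) This is a first-order condition on the tuple. The first such tuple, in order of norm and then lexicographically, is $Y$-definable. ∎

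### 5.3 Proof of the main theorem

*Proof of Theorem 1.9.* Every family definable from a parametric Presburger family is parametric Presburger. So (a) implies (b) and (c) by Theorem 1.3.

*(c) implies (a).* Fix a residue class. For large $t$ in it, Property 4 says that
$$\Delta_{w_1(t)}\cdots\Delta_{w_r(t)}1_{S_t}=\sum_j\alpha_j1_{\{q_j(t)\}}.$$
After merging equal polynomials, the points $q_j(t)$ are distinct for large $t$. The level sets of this function are then parametric Presburger. Multiplication by the coordinates of the $w_i(t)$ is also parametric Presburger, after clearing denominators. So Lemma 3.1 defines $S_t$ for large $t$ in the class.

The finitely many remaining sets $S_t$ are semilinear. Since a parametric Presburger formula can test the residue class of $t$ and compare $t$ with constants, these definitions combine into a single formula.

*(b) implies (c), for $S_t\subseteq\mathbb N^d$.* Start with $g=1_{S_t}$ and $j=d$. Suppose that $g$ is obtained from $1_{S_t}$ by a fixed number of difference operators with $S$-definable vectors, and that its support has bounded $j$-fibers, where $j\ge1$. Then $g$ takes values in a fixed finite set, and its nonzero level sets are $S$-definable and semilinear.

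Apply Lemma 5.2 to each of these level sets, and apply the product of all the resulting operators to $g$. Translations and finite unions preserve boundedness of fibers, so the new support has bounded $(j-1)$-fibers.

After $d$ rounds, $g$ has finite support for every $t$. Apply Proposition 5.1 to each of its nonzero level sets, and again apply the product of all the operators. All the vectors used are EQPs. For large $t$ in each residue class modulo a common period, we obtain an identity of the form (4). This is Property 4.

*(b) implies (a), for $S_t\subseteq\mathbb Z^d$.* Split $S_t$ according to the signs of the coordinates, and reflect each part into $\mathbb N^d$. Each part is an $S$-definable family of semilinear sets, so it is robustly quasi-polynomial. It therefore has Property 4 and is parametric Presburger. Reflecting back and taking the union gives $S_t$. ∎

## References

[1] S. Anscombe, D. Macpherson, C. Steinhorn, and D. Wolf, *Multidimensional asymptotic classes*, arXiv:2408.00102.

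[2] T. Bogart, J. Goodrick, D. Nguyen, and K. Woods, *Parametric Presburger arithmetic: complexity of counting and quantifier elimination*, Math. Log. Quart. 65 (2019), 237–250.

[3] T. Bogart, J. Goodrick, and K. Woods, *Parametric Presburger arithmetic: logic, combinatorics, and quasi-polynomial behavior*, Discrete Analysis 2017:4.

[4] D. Calegari and A. Walker, *Integer hulls of linear polyhedra and scl in families*, Trans. Amer. Math. Soc. 365 (2013), 5085–5102.

[5] F. Carlson, *Über Potenzreihen mit ganzzahligen Koeffizienten*, Math. Z. 9 (1921), 1–13.

[6] S. Chen, N. Li, and S. V. Sam, *Generalized Ehrhart polynomials*, Trans. Amer. Math. Soc. 364 (2012), 551–569.

[7] A. Dolich and J. Goodrick, *Discrete sets definable in strong expansions of ordered Abelian groups*, arXiv:2208.06929.

[8] S. Eilenberg and M.-P. Schützenberger, *Rational sets in commutative monoids*, J. Algebra 13 (1969), 173–191.

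[9] D. García, *Ordered asymptotic classes of finite structures*, arXiv:1410.2615.

[10] S. Ginsburg and E. Spanier, *Semigroups, Presburger formulas, and languages*, Pacific J. Math. 16 (1966), 285–296.

[11] J. Kari and M. Szabados, *An algebraic geometric approach to Nivat's conjecture*, Inform. and Comput. 271 (2020), 104481.

[12] A. Mansutti and M. Starchak, *One-parametric Presburger arithmetic has quantifier elimination*, MFCS 2025; arXiv:2506.23730.

[13] R. McNaughton and S. Papert, *Counter-Free Automata*, MIT Press, 1971.

[14] C. Michaux and R. Villemaire, *Presburger arithmetic and recognizability of sets of natural numbers by automata: new proofs of Cobham's and Semenov's theorems*, Ann. Pure Appl. Logic 77 (1996), 251–277.

[15] A. Milchior, *Uniform definition of sets using relations and complement of Presburger arithmetic*, arXiv:1611.03839.

[16] An. A. Muchnik, *The definable criterion for definability in Presburger arithmetic and its applications*, Theoret. Comput. Sci. 290 (2003), 1433–1444.

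[17] K. Woods, *The unreasonable ubiquitousness of quasi-polynomials*, Electron. J. Combin. 21 (2014), #P1.44.

[18] K. Woods, *Presburger arithmetic, rational generating functions, and quasi-polynomials*, J. Symb. Log. 80 (2015), 433–449.
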